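\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{para}[equation]{}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bV}{\mathbb V}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\fI}{\mathfrak I}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
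\newcommand{\sF}{\mathsf F}
\newcommand{\sV}{\mathsf V}
\newcommand{\ev}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\IC}{IC}

\begin{document}

\title{Multiplier ideals and Hodge spectrum of normal singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koltai, L\'aszl\'o and N\'emethi identified the jumping multiplicities of multiplier ideals with a Hodge spectrum for two classes of normal surface singularities. For an arbitrary normal singularity $(X,o)$, of any dimension, we give a necessary and sufficient condition for a variation of Hodge structure to be the coefficient system of such an identity. Any such variation determines the whole Poincar\'e series $\sum_{c>0}m(c)t^c$.

A unitary coefficient system exists exactly when $(X,o)$ is numerically $\Q$--Gorenstein, in particular for every surface. Variations of higher rank give the identity whenever the anticanonical algebra is finitely generated, e.g.\ for all singularities of klt type. For certain threefolds no coefficient system exists, but a limit form of the identity holds for every normal singularity.
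\end{abstract}

\maketitle

\section{Introduction}

Let $(X,o)$ be a germ of a normal complex algebraic variety of dimension $n\geq 2$, with maximal ideal $\fm$. By \cite{Artin} this covers all normal isolated analytic singularities. An $\fm$--primary ideal $\fa$ has multiplier ideals $\fI(\fa^c)$, defined in this generality by de Fernex and Hacon \cite{dFH}. Its {\it jumping multiplicities} are $m(c)=\dim \fI(\fa^{c-\ev})/\fI(\fa^c)$, $0<\ev\ll1$. For an interval $I\subset\R_{>0}$ we put $J_I(t)=\sum_{c\in I}m(c)t^c$.

For smooth $X$, Budur \cite{Budur} showed that $J_{(0,1]}(t)$ is the initial part of the Hodge spectrum of a general $f\in\fa$. Koltai, L\'aszl\'o and N\'emethi \cite{KLN} extended this to normal surface singularities which are numerically Gorenstein, or whose link is a rational homology sphere. In the second case the spectrum has coefficients in a rank one local system, which depends only on $(X,o)$.

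Accordingly, let $\bV$ be a polarizable complex variation of Hodge structure, with quasi-unipotent local monodromy, on a dense Zariski open subset of $X$. We call $\bV$ a {\it Budur system} if
$$J_{(0,1]}(t)=\Sp_{(0,1]}(f,\bV,t)\quad\text{for every $\fm$--primary $\fa$ and general $f\in\fa$.}$$
We study these systems with no restriction on the dimension, the link, the singular locus or the canonical class. The results fall into four groups.

\vspace{2mm}

\noindent{\bf (i) (the criterion)} \ The smallest Hodge subbundle $\cH$ of a Budur system must have rank one. In rank one, $\cH$ defines a $\Q$--divisor $M$ on a suitable resolution $Y\to X$. Let $Z_K$ be the anticanonical cycle, that is, the negative of the relative canonical divisor of \cite{dFH}. Theorem \ref{th:main} says that {\it $\bV$ is a Budur system if and only if ${\rm rank}\,\cH=1$ and $K_Y+Z_K+M$ is integral and numerically trivial over $o$.} In that case Budur's identity holds for all nonzero $f\in\fm$, including those with non-isolated singularities.

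\vspace{2mm}

\noindent{\bf (ii) (all positive jumping numbers)} \ Let $f_1,\dots,f_n\in\fa$ be general and set $X_j=\{f_1=\dots=f_j=0\}$. Every Budur system satisfies
$$J_{(0,\infty)}(t)=\sum_{j=0}^{n-1}\frac{t^j}{(1-t)^{j+1}}\,\Sp_{(0,1]}(f_{j+1}|_{X_j},\bV,t).$$

\noindent{\bf (iii) (existence)} \ A unitary Budur system exists if and only if $(X,o)$ is numerically $\Q$--Gorenstein (Theorem \ref{th:unitary}). All normal surfaces have this property, so the hypothesis of \cite{KLN} on the link can be dropped. Beyond this class we use hypergeometric variations. They give a Budur system whenever $K_Y+Z_K$ is rational and its negative is numerically semiample (Theorem \ref{th:semiample}). This includes all singularities of klt type, e.g.\ all toric ones.

\vspace{2mm}

\noindent{\bf (iv) (arbitrary normal germs)} \ Budur systems do not always exist, and in (iii) `semiample' cannot be weakened to `nef' (Examples \ref{ex:irr} and \ref{ex:serre}). Nevertheless, every normal germ carries a sequence of variations whose spectra converge to the jumping numbers, with multiplicities (Theorem \ref{th:limit}).

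\vspace{2mm}

The spectrum computation of section \ref{s:sp} follows the method of Budur and Saito \cite{BS}, who related multiplier ideals to the $V$--filtration on smooth varieties. Dirks \cite{Dirks} extended that relation to singular $X$. He uses constant coefficients and obtains the multiplier {\it modules} in $\omega_X$, which correspond to the multiplier ideals when $X$ is Gorenstein. The rationality of $J_{(0,\infty)}(t)$ and the quasi-polynomial behaviour of $m(c)$ are treated in \cite{ACADG,AMNB,Pande}; in (ii) the coefficients are identified with Hodge numbers. The main new arguments are the proof that the criterion is necessary and the construction in higher rank. The range $c\leq0$, also studied in \cite{KLN}, appears here only in Remark \ref{rem:surf}.

\section{Preliminaries}

\subsection{Resolutions and the anticanonical cycle}

\begin{para}
We take $X$ affine, and we replace it by an \'etale neighbourhood of $o$ whenever needed. A {\it model} is a projective resolution $\phi:Y\to X$ such that $\fm\cO_Y$ is invertible, and $E=\phi^{-1}(o)$ together with the exceptional locus is a simple normal crossing (snc) divisor. Statements about divisors are meant near $E$. Nefness and numerical equivalence $\equiv$ are tested on the curves in $E$. If a nonzero ideal $\fb$ becomes invertible on $Y$, we write $\fb\cO_Y=\cO_Y(-F(\fb))$. The operations $\lfloor\cdot\rfloor$, $\lceil\cdot\rceil$, $\{\cdot\}$, $\min$ and $\max$ on divisors are taken coefficientwise. A tilde denotes strict transform.
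\end{para}

\begin{para}
Fix canonical divisors on $X$ and on all models by one rational $n$--form. Following \cite{dFH}, set
$$P_{k,Y}=-\tfrac1k\min\{\dv_Y(h)\,:\,0\neq h\in\Gamma(X,\cO_X(-kK_X))\}.$$
Then $P_{k,Y}\leq P_{kl,Y}$, and $P_Y:=\sup_kP_{k,Y}$ is an $\R$--divisor with $\phi_*P_Y=-K_X$. The {\it anticanonical cycle} is the exceptional $\R$--divisor
$$Z_K=-K_Y-P_Y.$$
For a morphism of models $\pi:Y'\to Y$ the definition gives
\begin{equation}\label{eq:P}
\pi_*P_{Y'}=P_Y,\qquad P_{Y'}\leq\pi^*P_Y.
\end{equation}
The germ is {\it numerically $\Q$--Gorenstein} if $K_Y+Z\equiv0$ for some exceptional $\Q$--divisor $Z$. In that case $Z=Z_K$ \cite[\S5]{BdFFU}. For a surface such a $Z$ always exists, and it is the cycle used in \cite{KLN}.
\end{para}

\subsection{The multiplier ideals}

\begin{para}
For a formal product $\fc=\prod\fb_i^{c_i}$, $c_i\geq0$, put $F(\fc)=\sum c_iF(\fb_i)$. On a log resolution of $\fc$ and $\cO_X(-kK_X)$ define
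$$\fI_k(\fc)=\phi_*\cO_Y(\lceil K_Y+P_{k,Y}-F(\fc)\rceil).$$
These ideals do not depend on $Y$, and $\fI_k\subset\fI_{kl}$. Their common value for sufficiently divisible $k$ is $\fI(\fc)$ \cite{dFH}. If $\fa$ is $\fm$--primary, then $\fI(\fa^c)$ has finite codimension in $\fI(\fa^0)$. It is right continuous in $c$, since each $\fI_k(\fa^c)$ is. Thus $\dim\fI(\fa^c)/\fI(\fa^{c'})$ is the sum of the jumping multiplicities in $(c,c']$.

For $0\neq f\in\fm$, Budur's {\it inner jumping multiplicity} is
$$m_f(c)=\dim\,\fI(f^{c-\ev})/\fI(f^{c-\ev}\fm^\delta)\qquad(0<\ev\ll\delta\ll1).$$
We use it only when some $P_Y$ is nef; then it is well defined by Lemma \ref{lem:nef}.
\end{para}

\subsection{Coefficient systems}

\begin{para}
A {\it coefficient system} is a nonzero polarizable complex variation of Hodge structure $\bV$ on a smooth dense Zariski open set $U\subset X$, with quasi-unipotent local monodromy at infinity. We index its Hodge filtration so that $\sF^1=0$ and $\cH:=\sF^0\neq0$. Unitary local systems are given the trivial filtration. If we assign to $\bV$ a very negative weight, then $\cH$ is also the smallest Hodge subbundle of the real variation $\bV\oplus\overline\bV$. Hence the results on real variations and Hodge modules apply.

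A model is {\it adapted} if it comes with an snc divisor $D=\sum D_i$ containing $E$, the exceptional locus and $Y\setminus\phi^{-1}(U)$.
\end{para}

\begin{para}\label{p:S}
Let $w$ be a meromorphic section of the flat bundle of $\bV$, and $R$ a prime divisor. We write $\ord_R(w)$ for the largest $a$ such that, at a general point of $R$, $w$ lies in the Deligne extension whose residue has eigenvalues in $[a,a+1)$. On a general transversal disc with coordinate $x$ the Hodge norm satisfies
\begin{equation}\label{eq:norm}
\|w\|=|x|^{\ord_R(w)+o(1)},
\end{equation}
by \cite[Theorem 6.6]{Schmid}. For an $\R$--divisor $B=\sum b_RR$ supported on $D$, let $S(B)$ be the sheaf of meromorphic $\cH$--valued forms $w\,dx_1\wedge\dots\wedge dx_n$ with
$$\ord_R(w)+1>b_R\quad\text{for all prime divisors }R.$$

After a local covering $x_i=y_i^N$ branched along $D$ the monodromy is unipotent, and $\cH$ extends to a subbundle of the canonical extension \cite[(4.12)]{Schmid}. Choose a frame of this subbundle made of eigenvectors of the covering group, and multiply its members by monomials in $y$ to make them invariant. We get a frame $\{w_j\}$ of $\cH$ with
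$$\ord_{D_i}\big(\textstyle\sum_j h_jw_j\big)=\min_j\,(\ord_{D_i}h_j+\ord_{D_i}w_j).$$
Hence $S(B)$ is locally free, and $S(B+B')=S(B)(-B')$ for integral $B'$. If $H$ is a smooth divisor transversal to all strata of $D$, these frames restrict to frames of the same kind on $H$. So, by adjunction,
\begin{equation}\label{eq:adj}
S(B)(H)|_H\simeq S_H(B|_H).
\end{equation}
\end{para}

\begin{para}\label{p:M}
Suppose that ${\rm rank}\,\cH=1$ and fix a nonzero rational section $w$. The {\it Hodge divisor} $M=M_Y=\sum_R\ord_R(w)R$ is a $\Q$--divisor, well defined up to adding a principal divisor, and
\begin{equation}\label{eq:SM}
S(B)\simeq\cO_Y(\lceil K_Y+M-B\rceil)
\end{equation}
compatibly with the inclusions. Canonical extensions of unipotent variations commute with pullback, hence $M_{Y'}=\pi^*M_Y$ for adapted models.

In the unipotent case the Hodge metric on the extension of $\cH$ has a semipositive curvature current with zero Lelong numbers, and on a projective manifold this extension is nef \cite[Theorem 1.1, Corollary 1.2]{FF2}. Passing to a Kawamata covering of a compactification of $Y$, we see that {\it $M$ is nef}. If $\bV$ is unitary, this applies to its dual too, so $M\equiv0$.
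\end{para}

\section{Jumping multiplicities and Euler characteristics}

In this section $\fa$ is $\fm$--primary and invertible on $Y$. We write $F=F(\fa)$ and $L(c)=\lfloor Z_K+cF\rfloor$.

\subsection{The case of nef $P_Y$}
For numerically $\Q$--Gorenstein germs the description of $\fI(\fc)$ below is \cite[Theorem 1.3]{BdFFU}. For surfaces, part (c) is the combinatorial formula of \cite{KLN}.

\begin{lemma}\label{lem:nef}
Assume that $P_Y$ is nef.

(a) $P_{Y'}=\pi^*P_Y$ for every model $\pi:Y'\to Y$.

(b) If $Y$ is a log resolution of $\fc$ and $\mathcal L=\cO_Y(-\lfloor Z_K+F(\fc)\rfloor)$, then near $o$ one has $\fI(\fc)=\phi_*\mathcal L$ and $R^q\phi_*\mathcal L=0$ for $q>0$.

(c) $m(c)=\chi\big(\cO_Y(-L(c-\ev))/\cO_Y(-L(c))\big)$ for all $c>0$.
\end{lemma}

\begin{proof}
Since $X$ is affine, there is an effective divisor $G$, containing all exceptional divisors, with $-G$ ample. For $\eta>0$ the divisor $P_Y-\eta G$ is ample on $E$. Perturb it to a $\Q$--divisor $P'$, still ample on $E$, with $P_Y-2\eta G\leq P'\leq P_Y$. For divisible $k$ the sheaf $\cO_Y(kP')$ is generated near $E$ by global sections, and these lie in $\cO_X(-kK_X)$. Therefore
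\begin{equation}\label{eq:approx}
P_{k,Y'}\geq\pi^*(P_Y-2\eta G)\quad\text{for all }Y'.
\end{equation}
Together with (\ref{eq:P}) this proves (a).

For (b), $P_{k,Y}\leq P_Y$ gives $\fI(\fc)\subset\phi_*\mathcal L$. Put $B=\{Z_K+F(\fc)\}+2\eta G$, and choose $\eta$ so small that $(Y,B)$ is klt. The divisor $-\lfloor Z_K+F(\fc)\rfloor$ equals $K_Y+B+(P_Y-2\eta G-F(\fc))$. Hence, by (\ref{eq:approx}),
$$\lceil K_{Y'}+P_{k,Y'}-F(\fc)\rceil\ \geq\ -\pi^*\lfloor Z_K+F(\fc)\rfloor+\lceil K_{Y'/Y}-\pi^*B\rceil .$$
The last term is effective, so $\fI_k(\fc)\supset\phi_*\mathcal L$. Moreover, $P_Y-2\eta G-F(\fc)$ is ample over a neighbourhood of $o$, so the relative Kawamata--Viehweg theorem gives the vanishing. Part (c) follows from (b).
\end{proof}

\subsection{The general case}
Without nefness, a single model still gives the two leading terms.

\begin{proposition}\label{prop:asym}
For any normal $(X,o)$, fixed $c\geq0$ and integers $l\to\infty$,
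$$\dim\,\fI(\fa^{c+l})/\fI(\fa^{c+l+1})=\chi\big(\cO_F(-L(c)-lF)\big)+O(l^{n-3}).$$
\end{proposition}

\begin{proof}
Factor $\phi$ as $Y\xrightarrow{\rho}W\xrightarrow{\beta}X$, where $W$ is the normalized blow up of $\fa$. Then $F=\rho^*F_W$ with $-F_W$ ample. Let $\cF_k$ be the direct image on $W$ of $\cO(\lceil K_{Y'}+P_{k,Y'}-cF\rceil)$, for a sufficiently high model $Y'$. These are subsheaves of $\rho_*\cO_Y(-L(c))$, increasing with respect to divisibility, so they stabilize to a sheaf $\cF$. For every $l\geq0$ we have $\fI(\fa^{c+l})=\beta_*\cF(-lF_W)$. By Serre vanishing, the left hand side of the statement is $\chi(\cF(-lF_W)|_{F_W})$ for $l\gg0$.

The function $\lceil\cdot\rceil$ commutes with increasing limits, so $\cF$ and $R\rho_*\cO_Y(-L(c))$ agree in codimension one. Their classes in the Grothendieck group thus differ by a combination of sheaves $\cO_Z$, with $Z$ irreducible and $\dim Z\leq n-2$. The contribution of $\cO_Z$ is $\chi(\cO_Z(-lF_W)\otimes^L\cO_{F_W})$. If $Z\not\subset F_W$, this is the Hilbert polynomial of $Z\cap F_W$. Otherwise it is the first difference of the Hilbert polynomial of $Z$, up to sign. In both cases its degree is at most $n-3$.
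\end{proof}

\section{The Hodge spectrum from a resolution}\label{s:sp}

In \ref{ss:mhm} and \ref{ss:comp} we only assume that $X$ is reduced of pure dimension $n\geq1$, and that $f\in\fm$ is not a zero divisor.

\subsection{The spectrum with coefficients in $\bV$}\label{ss:mhm}

\begin{para}
Let $\IC_X(\bV)$ be the pure Hodge module which extends $\bV$, and $i_o$ the inclusion of $o$. Let $\psi_{f,\lambda}$ be the $\lambda$--part of the nearby cycle functor, shifted so that it preserves perversity. With the convention of \cite{Budur}, set
$$\sigma(c)=\sum_q(-1)^q\dim\Gr_\sF^{\lfloor n-c\rfloor}H^q\big(i_o^*\psi_{f,\lambda}\IC_X(\bV)\big),\qquad\lambda=e^{-2\pi ic},$$
and $\Sp_I(f,\bV,t)=\sum_{c\in I}\sigma(c)t^c$. The groups involved are the generalized eigenspaces of the intersection cohomology $I\!H^{n-1+q}$ of the Milnor fibre, with coefficients in $\bV$. If $U\supset X\setminus\{o\}$, this is ordinary cohomology.
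\end{para}

\begin{para}
We need the following results of Saito. We use right $\mathcal D$--modules, with $\sF_{-p}=\sF^p$ on a point. Let $Y$ be adapted and $\cN=\IC_Y(\bV)$.

\vspace{1mm}

\noindent{\bf (H1)} $\sF_{-n-1}\cN=0$ and $\sF_{-n}\cN=S(0)$ \cite[\S3]{SaK}.

\noindent{\bf (H2)} $\phi_*\cN\simeq\IC_X(\bV)\oplus\mathcal R$, where $\mathcal R$ is a sum of shifted Hodge modules with $\sF_{-n}=0$. This is the decomposition theorem combined with \cite[Proposition 2.6]{SaK}.

\noindent{\bf (H3)} For a function $g$, let $\sV$ be the Kashiwara--Malgrange filtration on the direct image by the graph embedding. It is indexed so that, for left modules, $s+c$ is nilpotent on $\Gr^c_\sV$, where $s=-\partial_tt$. Then $\sF_p\psi_{g,\lambda}=\sF_{p-1}\Gr_\sV^c$ for $c\in(0,1]$, and $\sF_p\varphi_{g,1}=\sF_p\Gr^0_\sV$. Both functors commute with projective direct images, and ${\rm can}:\psi_{g,1}\to\varphi_{g,1}$ computes the restriction to $\{g=0\}$ \cite[2.14, 2.24]{SaMHM}. In particular, the condition $\sF_p=0$ is preserved by $H^qi_o^*$.

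\noindent{\bf (H4)} If a mixed Hodge module $\mathcal K$ has projective support and $\sF_{p-1}\mathcal K=0$, then $\Gr^\sF_pH^q(\mathcal K)=H^q(\sF_p\mathcal K)$. This follows from the strictness of direct images \cite[2.14]{SaMHM}.
\end{para}

\subsection{The computation of $\sigma(c)$ for $c\in(0,1]$}\label{ss:comp}
Put $g=f\circ\phi$, and choose $Y$ and $D$ so that $\dv(g)=\sum m_iD_i$. Write $\dv(g)=F+H$, where $F$ is the part supported on $E$.

The first lemma is a case of Saito's description of $\sV$ for normal crossings, cf.\ \cite[\S3]{SaMHM} and \cite{BS}. We include a proof.

\begin{lemma}\label{lem:V}
For $c>0$, the subsheaf of $\sF_{-n}\cN=S(0)$ cut out by $\sV^c$ is $S((c-\ev)\dv(g))$.
\end{lemma}

\begin{proof}
We work with left modules, inside the meromorphic extension of the flat bundle along $D$. Choose local analytic coordinates with $g=x^m$. We must show that $wg^s\in\sV^c$ if and only if $\ord_{D_i}(w)+1\geq cm_i$ whenever $m_i>0$.

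For $a\in\Q^n$ let $W_a$ be the finite dimensional space of sections on which every $N_i=x_i\partial_i-a_i$ is nilpotent. These spaces generate the Deligne extensions. For $e\in W_a$,
$$\partial^m(e\,g^{s+1})=\prod_i\prod_{l=1}^{m_i}(m_is+a_i+l+N_i)\,e\,g^s.$$
Let $b(s)$ be the determinant of the operator on the right. If $c'$ is maximal with $W_ag^s\subset\sV^{c'}$, then $b(s)W_ag^s\subset\sV^{c'+1}$, so $b(-c')=0$. Hence $c'\geq\min_{m_i>0}(a_i+1)/m_i$. This proves `if'.

The converse is tested at a general point of $D_i$, where $g=x_1^{m_i}$. The filtration $\sV$ is compatible with the direct image by the finite map $x\mapsto(t=x_1^{m_i},x_2,\dots,x_n)$. This direct image is a meromorphic connection, and its $\sV^c$ consists of the sections of order $\geq c-1$ in $t$. The image of $wg^s$ is $w\,dx_1/dt$, which has order $(\ord_{D_i}(w)+1)/m_i-1$.
\end{proof}

Let $\Psi=\psi_{g,\lambda}\cN$, and let $i:E\to Y$ and $j:Y\setminus H\to Y$ be the inclusions.

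\begin{lemma}\label{lem:top}
The natural morphism $i_*i^*\Psi\to j_*j^*i_*i^*\Psi=j_*j^*\Psi$ is an isomorphism.
\end{lemma}

\begin{proof}
It is enough to treat the constructible complex $\psi_g\cN$. We use polar coordinates, as A'Campo does in \cite{AC}. On a polydisc $\mathbb D^n$ centred at a point of $E$, let $E=\{x_1\cdots x_a=0\}$ and $g=x_1^{m_1}\cdots x_b^{m_b}$, with $1\leq a\leq b$. Then
$$\{g\in\R_{>0}\}=(0,1)^b\times T\times\mathbb D^{n-b},\qquad T=\{\theta\in(S^1)^b:\theta^m=1\}.$$
On this set $\cN$ is the pullback of a complex $\mathcal K$ on $T\times\mathbb D^{n-b}$. Up to a shift, $\psi_g\cN$ is its direct image in $\mathbb D^n$, restricted to $\{g=0\}$.

The map $[0,1)^b\times T\times\mathbb D^{n-b}\to\mathbb D^n$ is proper. So the cohomology of $\psi_g\cN$ on $\mathbb D^n\cap E$ is that of $\mathcal K$ on $C\times T\times\mathbb D^{n-b}$, where $C=\{r\in[0,1)^b:r_1\cdots r_a=0\}$. On $\mathbb D^n\cap E\setminus H$ the same holds with $C'=C\cap\{r_{a+1}\cdots r_b\neq0\}$. Both $C$ and $C'$ are contractible, hence the restriction map is an isomorphism.
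\end{proof}

\begin{proposition}\label{prop:sp}
For every coefficient system and every $c\in(0,1]$,
$$\sigma(c)=\chi\Big(S\big((c-\ev)(F+H)\big)\big/S\big(cF+(c-\ev)H\big)\Big).$$
\end{proposition}

\begin{proof}
By (H1), (H3) and Lemma \ref{lem:V} we have $\sF_{-n}\Psi=0$ and
$$\sF_{1-n}\Psi=S((c-\ev)(F+H))/S(c(F+H)).$$
By Lemma \ref{lem:top}, $\Psi_E:=i_*i^*\Psi$ is a single mixed Hodge module, and its $\mathcal D$--module is the localization $\Psi(*H)$. Since $i_*H^0i^*\Psi$ is always a quotient of $\Psi$, the morphism $\Psi\to\Psi_E$ is surjective. It is strict for $\sF$. Thus $\sF_{-n}\Psi_E=0$, and $\sF_{1-n}\Psi_E$ is the quotient of $\sF_{1-n}\Psi$ by its sections supported on $H$. This is the sheaf in the statement.

By (H2) and proper base change, $H^q(\Psi_E)$ is the direct sum of $H^q(i_o^*\psi_{f,\lambda}\IC_X(\bV))$ and $H^q(i_o^*\psi_{f,\lambda}\mathcal R)$. The second summand has $\sF_{1-n}=0$ by (H3). Now apply (H4).
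\end{proof}

\subsection{The spectra of the general sections}

\begin{para}
Return to a normal germ and an $\fm$--primary ideal $\fa$. Take an adapted model on which $\fa$ is invertible, and put
$$F=F(\fa),\qquad\cG_c=S((c-\ev)F)/S(cF).$$
Let $f_1,\dots,f_n$ be general linear combinations of generators of $\fa$, and let $X_j$ be the reduced zero set of $f_1,\dots,f_j$ (so $X_0=X$). Restricting $\bV$ to $X_j$, define
$$\Sigma(\fa,\bV,t)=\sum_{j=0}^{n-1}\frac{t^j}{(1-t)^{j+1}}\,\Sp_{(0,1]}(f_{j+1}|_{X_j},\bV,t).$$
\end{para}

\begin{corollary}\label{cor:series}
$\Sigma(\fa,\bV,t)=\sum_{c>0}\chi(\cG_c)\,t^c$. In particular, $\Sp_{(0,1]}(f_1,\bV,t)=\sum_{0<c\leq1}\chi(\cG_c)\,t^c$.
\end{corollary}

\begin{proof}
Write $\dv_Y(f_j)=F+H_j$. By Bertini's theorem $D+\sum H_j$ is snc. Hence $Y_j=H_1\cap\dots\cap H_j$ is a resolution of $X_j$, adapted to the restriction of $\bV$. Let $\cG_c^j$ be the analogue of $\cG_c$ on $Y_j$, and set $\mu_j(c)=\chi(\cG^j_c)$, $\mu_n=0$.

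Orders along $H_{j+1}$ are integers, so the term $(c-\ev)H$ in Proposition \ref{prop:sp} has no effect. Thus, for $c\in(0,1]$, $\mu_j(c)$ is the spectral multiplicity of $f_{j+1}|_{X_j}$ at $c$.

We have $\cG^j_{c+1}=\cG^j_c(-F)\simeq\cG^j_c(H_{j+1})$. The associated points of $\cG_c^j$ are generic points of $E\cap Y_j$, so (\ref{eq:adj}) gives an exact sequence
$$0\to\cG^j_c\to\cG^j_{c+1}\to\cG^{j+1}_c\to0.$$
Therefore $\mu_j(c+1)=\mu_j(c)+\mu_{j+1}(c)$, and $\mu_0(c+l)=\sum_j\binom lj\mu_j(c)$. Finally, $\sum_l\binom ljt^l=t^j/(1-t)^{j+1}$.
\end{proof}

\section{Jumping multiplicities and Budur systems}

\subsection{The criterion}

\begin{theorem}\label{th:main}
Let $(X,o)$ be a normal singularity, $\bV$ a coefficient system and $Y$ any adapted model. The following are equivalent.

(a) $\bV$ is a Budur system.

(b) $J_{(0,\infty)}(t)=\Sigma(\fa,\bV,t)$ for every $\fm$--primary ideal $\fa$.

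(c) ${\rm rank}\,\cH=1$, and $K_Y+Z_K+M$ is integral and numerically trivial.

\noindent If they hold, then $Z_K$ is rational, $P_Y$ is nef, and for every nonzero $f\in\fm$
\begin{equation}\label{eq:inner}
\sum_{c\in(0,1]}m_f(c)\,t^c=\Sp_{(0,1]}(f,\bV,t).
\end{equation}
\end{theorem}

When $\cH$ has rank one we write $\Xi_Y=K_Y+Z_K+M=M_Y-P_Y$. The proof relies on the next statement, which is proved in \ref{ss:num}.

\begin{proposition}\label{prop:num}
Let ${\rm rank}\,\cH=1$ and let $\Delta$ be a $\Q$--divisor on $X$. Assume that
$$(\Xi_Y+\widetilde\Delta)\cdot F(\fa)^{n-1}=0$$
for every $\fm$--primary $\fa$ and every adapted $Y$ on which $\fa$ is invertible. Then $\Xi_Y\equiv0$ on every adapted model.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:main}, assuming Proposition \ref{prop:num}]
By Corollary \ref{cor:series}, (a) says that $m(c)=\chi(\cG_c)$ for all $\fa$ and $c\in(0,1]$, while (b) says this for all $c>0$. Replacing $\fa$ by its powers shows that (a)$\Leftrightarrow$(b).

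Assume (c). Then $P_Y=M-\Xi_Y$ is rational and nef. By Lemma \ref{lem:nef}(a), condition (c) persists on higher models. By (\ref{eq:SM}),
$$S(B)\simeq\cO_Y(-\lfloor Z_K+B\rfloor)\otimes\cO_Y(\Xi_Y).$$
A numerically trivial twist does not change the Euler characteristic of a coherent sheaf supported on $E$. So Lemma \ref{lem:nef}(c) gives (b). Next, let $\dv_Y(f)=F+H$ as in \ref{ss:comp}. For $0<\ev\ll\delta\ll1$,
$$\lfloor Z_K+(c-\ev)(F+H)+\delta F(\fm)\rfloor=\lfloor Z_K+cF+(c-\ev)H\rfloor.$$
Hence (\ref{eq:inner}) follows from Lemma \ref{lem:nef}(b) and Proposition \ref{prop:sp}.

Now assume (b). We prove (c) in three steps.

\vspace{1mm}

\noindent{\it The rank.} Let $r={\rm rank}\,\cH$, and let $F=F(\fa)$ on any adapted model where $\fa$ is invertible. Sum the identities $m(c')=\chi(\cG_{c'})$ over $(c+l,c+l+1]$. By Proposition \ref{prop:asym},
$$\chi\big(S(cF)\otimes\cO_F(-lF)\big)=\chi\big(\cO_F(-L(c)-lF)\big)+O(l^{n-3}).$$
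For a vector bundle $\mathcal E$ on $Y$, Riemann--Roch gives
$$\chi(\mathcal E\otimes\cO_F(-lF))={\rm rank}(\mathcal E)\,\chi(\cO_F(-lF))+\frac{(-l)^{n-2}}{(n-2)!}\,c_1(\mathcal E)\cdot F^{n-1}+O(l^{n-3}).$$
The polynomial $\chi(\cO_F(-lF))$ has degree exactly $n-1$, since the multiplicity of $\fa$ is positive. Hence $r=1$. Comparing the coefficients of $l^{n-2}$, and using (\ref{eq:SM}) and $\lceil x\rceil=x+\{-x\}$, we get
\begin{equation}\label{eq:star}
\big(\Xi_Y+\{cF-M\}-\{cF-P_Y\}\big)\cdot F^{n-1}=0\qquad\text{for all }c\geq0.
\end{equation}

\noindent{\it Numerical triviality.} Integrate (\ref{eq:star}) over $c\in[0,1]$. Along a component of $E$ both fractional parts have mean $1/2$, so they cancel. An exceptional divisor $R\not\subset E$ is contracted in the normalized blow up of $\fa$, so $R\cdot F^{n-1}=0$. Along the non-exceptional divisors $P_Y$ is integral. We obtain the hypothesis of Proposition \ref{prop:num} with $\Delta=\phi_*\{-M\}$, a divisor independent of $Y$. Therefore $\Xi_Y\equiv0$ on all adapted models. Then $P_Y\equiv M$ is nef, and Lemma \ref{lem:nef}(a) gives $\Xi_{Y'}=\pi^*\Xi_Y$.

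\vspace{1mm}

\noindent{\it Integrality.} Let $E_1$ be a prime divisor over $o$. It is reached by successively blowing up its centres \cite[Lemma 2.45]{KM}, so it appears on the normalized blow up $W$ of some $\fm$--primary ideal $\fa$. Take an adapted model $Y$ dominating $W$ and a general point $p\in E_1$. The map $Y\to W$ is an isomorphism over a neighbourhood of the image of $p$. For $N\gg0$ the sheaf $\fm_p\cO_W(-NF_W)$ is generated by an $\fm$--primary ideal $\fa'$. On the blow up $\pi:Y'\to Y$ of $p$, with exceptional divisor $E_p$, we have
$$F':=F(\fa')=N\pi^*F+E_p,\qquad E_p\cdot F'^{\,n-1}=\pm1.$$
The coefficient $l$ of $E_p$ in $F'$ is congruent to $1$ modulo $N$, and all other coefficients are divisible by $N$.

Multiply (\ref{eq:star}) for $F'$ by $e^{-2\pi ilc}$ and integrate over $[0,1]$. All terms except the fractional parts along $E_p$ have period $1/N$, so they contribute zero. Moreover,
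$$\int_0^1\{lc-a\}\,e^{-2\pi ilc}\,dc=\frac{i}{2\pi}\,e^{-2\pi ia}.$$
Hence the $E_p$--coefficients of $M_{Y'}$ and $P_{Y'}$ differ by an integer. Since $\Xi_{Y'}=\pi^*\Xi_Y$, the $E_1$--coefficient of $\Xi_Y$ is an integer.

Finally, on any adapted model, let $R\not\subset E$ be a component of $D$ meeting a component $E_1$ of $E$. Blowing up a component of $R\cap E_1$ gives a divisor over $o$. Its coefficient in $\Xi$ is the sum of the coefficients of $R$ and $E_1$. So the $R$--coefficient is an integer too. Outside $D$ both $M$ and $P_Y$ are integral.
\end{proof}

\subsection{The proof of Proposition \ref{prop:num}}\label{ss:num}
In general $\phi$ is not an isomorphism over $X\setminus\{o\}$, so no $-F(\fa)$ is ample. We therefore cut off a component of $E$ near the locus where ample divisors cannot be expressed by $\fm$--primary ideals, and then estimate the error.

\begin{proof}
Let $\cC$ be the group generated by the divisors $F(\fa)$ of $\fm$--primary ideals, each identified with its pullbacks. Since $F(\fa\fa')=F(\fa)+F(\fa')$, polarization gives
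\begin{equation}\label{eq:pol}
(\Xi_{Y'}+\widetilde\Delta)\cdot F_1\cdots F_{n-1}=0\qquad(F_i\in\cC)
\end{equation}
on every sufficiently high adapted model $Y'$.

Fix an adapted model $Y$, a component $E_1$ of $E$ and a very ample divisor $A$. It suffices to show that
\begin{equation}\label{eq:goal}
\Xi_Y\cdot E_1\cdot A^{n-2}=0.
\end{equation}
Indeed, for $n=2$ this is the assertion. For $n\geq3$, polarizing in $A$ also gives $\Xi_Y^2\cdot E_1\cdot A^{n-3}=0$, so $\Xi_Y|_{E_1}\equiv0$ by the Hodge index theorem.

\vspace{1mm}

\noindent{\it The cut-off.} Every divisor on $Y$ is a difference of globally generated ones. So we can write $E_1=F(\fb_0)-F(\fb_0')$ and $A=F(\fb_1)-F(\fb_1')$, with nonzero ideals of $\cO_X$. Choose $u\neq0$ which lies in these four ideals and vanishes on the support of $\Delta$. Write $\dv_Y(u)=eE_1+G$ with $E_1\not\subset G$.

For an integer $s\geq1$, let $\pi:Y'\to Y$ be a sufficiently high model on which the ideal $\cO_Y(-sE_1)+\cO_Y(-G)$ becomes $\cO_{Y'}(-Q_s)$. Then $Q_s$ is $\pi$--exceptional and $-Q_s$ is $\pi$--nef. The divisors
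$$T_s=s\,\pi^*E_1-Q_s\qquad\text{and}\qquad\pi^*G-Q_s$$
are effective and disjoint. In particular $T_s$ is disjoint from $\widetilde\Delta$. With $d=s+e$ we have $T_s=\max(0,\,d\,\pi^*E_1-\dv(u))$, and
\begin{equation}\label{eq:near}
\dv(u)\leq d\,\pi^*E_1\leq d\,F(\fm)\qquad\text{near the support of }T_s.
\end{equation}
Hence, near this support, $\pi^*A$ coincides with $F(\fb_1+\fm^d)-F(\fb_1'+\fm^d)\in\cC$.

We claim that $T_s\in\cC$. Put $\mathfrak p=\fb_0^d+\fm^{d^2}$ and $\mathfrak q=u\,(\fb_0')^d$, so that $T_s=\max(0,\,dF(\fb_0)-F(\mathfrak q))$. Everywhere $F(\mathfrak p)\leq dF(\fb_0)$. Along the components of $T_s$ equality holds, because there $F(\fb_0)\leq\dv(u)\leq dF(\fm)$ by (\ref{eq:near}). Thus
$$T_s=\max(0,\,F(\mathfrak p)-F(\mathfrak q))=F(\mathfrak p)-F(\mathfrak p+\mathfrak q)\in\cC.$$

From now on we write $A$ for $\pi^*A$. By (\ref{eq:pol}), $\Xi_{Y'}\cdot T_s\cdot A^{n-2}=0$. Here $\Xi_{Y'}=\pi^*\Xi_Y+\Gamma$, where $\Gamma=\pi^*P_Y-P_{Y'}$ is effective and $\pi$--exceptional by (\ref{eq:P}). The projection formula gives
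\begin{equation}\label{eq:err}
s\ \Xi_Y\cdot E_1\cdot A^{n-2}=\Gamma\cdot Q_s\cdot A^{n-2}.
\end{equation}

\noindent{\it The error term.} We show that the right hand side of (\ref{eq:err}) is $o(s)$. Fix $\eta>0$. For divisible $k$ and general $h\in\Gamma(X,\cO_X(-kK_X))$, the effective divisor $\Theta=P_Y+\frac1k\dv_Y(h)$ has coefficients less than $\eta$ along the components of $G$. It does not depend on $s$. Since $P_{Y'}\geq-\frac1k\dv_{Y'}(h)$, we have $0\leq\Gamma\leq\pi^*\Theta-\widetilde\Theta$.

On a $\pi$--exceptional prime divisor $R'$, $n-2$ general members of $|A|$ cut out an effective curve contracted by $\pi$. So $R'\cdot Q_s\cdot A^{n-2}\leq0$. Together with $\pi^*\Theta\cdot Q_s\cdot A^{n-2}=0$, this gives
$$0\leq-\Gamma\cdot Q_s\cdot A^{n-2}\leq\widetilde\Theta\cdot Q_s\cdot A^{n-2}.$$
For a component $R$ of $\Theta$, the number $\widetilde R\cdot Q_s\cdot A^{n-2}$ is the degree of the effective cycle $\pi_*(\widetilde R\cdot Q_s)$, which is supported on $E_1$. If $R\not\subset G$, this cycle is at most $R\cdot G$, since $Q_s\leq\pi^*G$; so its degree is bounded in $s$. If $R\subset G$, it is at most $s\,R\cdot E_1$, since $Q_s\leq s\,\pi^*E_1$. Dividing (\ref{eq:err}) by $s$ and letting $s\to\infty$, we get
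$$|\,\Xi_Y\cdot E_1\cdot A^{n-2}\,|\leq\eta\ G\cdot E_1\cdot A^{n-2}.$$
As $\eta$ is arbitrary, (\ref{eq:goal}) follows.
\end{proof}

\section{The construction of Budur systems}

\subsection{The construction when $(X,o)$ is numerically $\Q$--Gorenstein}
For a rational function $u\neq0$, the cyclic covering $z^N=u$ defines a rank one local system $\mathbb L(u,N)$ with finite monodromy, whose bundle has a rational section of norm $|u|^{1/N}$. Its Hodge divisor is $\frac1N\dv(u)$.

\begin{lemma}\label{lem:root}
Let $\Theta\equiv0$ be a $\Q$--divisor on a model $Y$. After passing to an \'etale neighbourhood of $o$, there are $u$ and $N$ such that $\frac1N\dv(u)-\Theta$ is integral.
\end{lemma}

\begin{proof}
A numerically trivial line bundle on a projective scheme has a power which is algebraically equivalent to zero \cite[Theorem 9.6.3]{Kleiman}. So we can choose $N$ such that $N\Theta$ is integral and has zero Chern class in $H^2(E,\Z)$. By proper base change, $H^2(E,\mu_N)$ is the stalk at $o$ of the \'etale sheaf $R^2\phi_*\mu_N$. Thus we may assume that the class of $N\Theta$ in $H^2_{\text{\rm\'et}}(Y,\mu_N)$ vanishes. By the Kummer sequence, $N\Theta=N\Theta'+\dv(u)$ for some integral $\Theta'$ and some $u$.
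\end{proof}

\begin{theorem}\label{th:unitary}
A normal singularity has a unitary Budur system if and only if it is numerically $\Q$--Gorenstein. In that case there is one of rank one, with finite monodromy, defined on the whole regular locus.

The constant system $\C$ is a Budur system if and only if $Z_K$ is integral and $K_Y+Z_K\equiv0$.
\end{theorem}

\begin{proof}
A unitary Budur system has rank one by Theorem \ref{th:main}, and $M\equiv0$ by \ref{p:M}. So $Z_K$ is rational and $K_Y+Z_K\equiv0$. Conversely, apply Lemma \ref{lem:root} to $\Theta=P_Y$. Then $\mathbb L(u,N)$ satisfies Theorem \ref{th:main}(c). The orders of $u$ along the divisors of $X$ are divisible by $N$, so $\mathbb L(u,N)$ extends to the regular locus. The last statement is the case $M=0$ of the criterion.
\end{proof}

\begin{remark}\label{rem:surf}
Let $n=2$ and $Z_K=\sum k_iE_i$. The system above lives on the link, and its monodromy around $E_i$ is $e^{2\pi ik_i}$. If the link is a rational homology sphere, these loops generate its first homology. We then get the system of \cite{KLN}, up to a duality caused by the different convention for the spectrum. If $f$ has an isolated singularity, Lemma \ref{lem:nef}(b) shows that for $c\in(0,1]$ the number $m_f(c)$ is the multiplicity attached in \cite{KLN} to the exceptional part of $\dv_Y(f)$. So (\ref{eq:inner}) gives their identity on $(0,1]$ for every normal surface singularity.

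Their corrected multiplicity at zero satisfies $m^*(0)=2m(1)-m(2)$, hence it is also determined by $\Sigma(\fa,\bV,t)$. The actual multiplicities for $c\leq0$ depend on the analytic type \cite{KLN}, and we make no claim about them.
\end{remark}

\subsection{The construction when $P_Y$ is numerically semiample}

\begin{lemma}\label{lem:hyper}
Let $h_0,\dots,h_N$ be nonzero rational functions on $X$, and $k\geq2$. There is a coefficient system with ${\rm rank}\,\cH=1$ whose Hodge divisor, on every adapted model, is $-\frac1k\min_j\dv(h_j)$.
\end{lemma}

\begin{proof}
Consider the hypergeometric family of curves (cf.\ \cite{DM})
$$y^k=x(x-z)(x-1)^{k-1},\qquad z\in\C\setminus\{0,1\}.$$
In the first cohomology of their smooth compactifications, let $\mathbb W$ be the $\mu_k$--eigenspace which contains $\omega=dx/y$. The holomorphic forms in $\mathbb W$ are the square integrable forms $q(x)\omega$ with $q$ rational. Integrability forces $q$ to have no poles on $\mathbb P^1$. So $\omega$ spans the smallest Hodge subbundle. Up to a constant,
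$$\|\omega(z)\|^2=\int_\C|x|^{-2/k}\,|x-z|^{-2/k}\,|x-1|^{-2+2/k}\,|dx|^2.$$
As $z\to0$ or $z\to1$, two singular points collide, with total exponent $-4/k\geq-2$ and $-2$ respectively. So the integral stays away from zero and grows at most logarithmically. As $z\to\infty$ it is comparable to $|z|^{-2/k}\log|z|$. Thus, up to logarithmic factors at $0,1,\infty$,
\begin{equation}\label{eq:omega}
\|\omega(z)\|\asymp\max(1,|z|)^{-1/k}.
\end{equation}

A linear change of the $h_j$ does not affect $\min_j\dv(h_j)$. After a general one, the polynomial $h_0z^N+\dots+h_N$ has $N$ distinct roots $z_1,\dots,z_N\in\C\setminus\{0,1\}$ over a dense open set $U$. The tensor product $\bigotimes_iz_i^*\mathbb W$ and its section $\bigotimes_i\omega(z_i)$ do not depend on the ordering of the roots, so they are defined on $U$. Put
$$\bV=\mathbb L(h_0^{-1},k)\otimes\bigotimes_iz_i^*\mathbb W.$$
It comes from geometry, so its local monodromy is quasi-unipotent. Its smallest Hodge subbundle is spanned by a section $w$ of norm $|h_0|^{-1/k}\prod_i\|\omega(z_i)\|$.

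The Mahler measure $|h_0|\prod_i\max(1,|z_i|)$ is comparable to $\max_j|h_j|$, with constants depending only on $N$. On a disc transversal to a prime divisor $R$ the roots are Puiseux series in the coordinate $x$, so the logarithmic factors in (\ref{eq:omega}) are $|x|^{o(1)}$. Hence $\|w\|=(\max_j|h_j|)^{-1/k}|x|^{o(1)}$. By (\ref{eq:norm}), $\ord_R(w)=-\frac1k\min_j\ord_R(h_j)$.
\end{proof}

\begin{theorem}\label{th:semiample}
Assume that on some model $Z_K$ is rational and $-(K_Y+Z_K)$ is numerically equivalent to a semiample $\Q$--divisor. Then $(X,o)$ has a Budur system.

This applies if $\bigoplus_{k\geq0}\cO_X(-kK_X)$ is finitely generated, in particular if $(X,B)$ is klt for some effective $\Q$--divisor $B$.
\end{theorem}

\begin{proof}
Write $P_Y=\frac1k\Lambda+\Theta$, where $k\geq2$, $\Theta\equiv0$, and $\cO_Y(\Lambda)$ is generated by rational functions $h_j$. Then $\Lambda=-\min_j\dv(h_j)$. Tensor the system of Lemma \ref{lem:hyper} with the system $\mathbb L(u,N)$ given by Lemma \ref{lem:root}. On an adapted model $\pi:Y'\to Y$ its Hodge divisor is $\pi^*(\frac1k\Lambda+\frac1N\dv(u))$. By Lemma \ref{lem:nef}(a), $\Xi_{Y'}=\pi^*(\frac1N\dv(u)-\Theta)$. This is integral and numerically trivial, so Theorem \ref{th:main} applies.

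If the algebra is finitely generated, then $P_Y=P_{k,Y}$ for divisible $k$. This divisor is semiample once $\cO_X(-kK_X)\cO_Y$ is invertible. For klt pairs the finite generation is a consequence of \cite{BCHM}.
\end{proof}

\subsection{Arbitrary normal singularities}

\begin{theorem}\label{th:limit}
Every normal singularity has coefficient systems $\bV_k$, $k\geq2$, with the following property. For each $\fm$--primary ideal $\fa$, each $c>0$ and all sufficiently divisible $k$, the coefficients of $\Sigma(\fa,\bV_k,t)$ with exponent at most $c$ add up to $\sum_{0<c'\leq c}m(c')$.

Consequently, counting with multiplicities, the $i$-th exponent of $\Sigma(\fa,\bV_{k!},t)$ converges to the $i$-th positive jumping number of $\fa$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:hyper} to generators of $\cO_X(-kK_X)$. The resulting system $\bV_k$ has $M=P_{k,Y}$, which is semiample on a sufficiently high model. By (\ref{eq:SM}) and the Kawamata--Viehweg theorem, $R\phi_*S(cF)=\fI_k(\fa^c)$ for $c\geq0$. By Corollary \ref{cor:series}, the coefficients of $\Sigma(\fa,\bV_k,t)$ are nonnegative, and those in question add up to $\dim\fI_k(\fa^0)/\fI_k(\fa^c)$. For divisible $k$ this equals $\dim\fI(\fa^0)/\fI(\fa^c)$.
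\end{proof}

\subsection{Some examples}
Let $V$ be a smooth projective surface and $A$ an ample base point free divisor. Let $X$ be the cone with coordinate ring $\bigoplus_{j\geq0}H^0(V,jA)$. The total space $p:Y\to V$ of $\cO_V(-A)$ is a model, with $E\simeq V$, $F(\fm)=E$ and $K_Y=p^*K_V-E$. The sections of $\cO_X(-kK_X)$ form $\bigoplus_{j\in\Z}H^0(V,jA-kK_V)$. Therefore
$$Z_K=(1+\tau)E,\qquad P_Y|_E\equiv\tau A-K_V,$$
where $\tau$ is the least real number with $\tau A-K_V$ pseudoeffective. If $\tau A-K_V$ is nef, Lemma \ref{lem:nef} gives, for $\fa=\fm$,
\begin{equation}\label{eq:cone}
J_{(0,\infty)}(t)=\sum_{j>\tau}h^0(V,jA)\,t^{j-\tau}.
\end{equation}

\begin{example}
Take $V=\mathbb P^1\times\mathbb P^1$ and $A=\cO(1,2)$. Then $\tau=-1$, $Z_K=0$ and $P_Y|_E\equiv\cO(1,0)$. So no unitary system is a Budur system. For $k=2$, $\mathbb W$ is the variation of the Legendre family, with Hodge divisor $\frac12[\infty]$ by (\ref{eq:omega}). Hence the pullback of ${\rm Sym}^2\mathbb W$ by the first projection is a Budur system, of rank three. For $\fa=\fm$,
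$$J_{(0,\infty)}(t)=\sum_{j\geq0}(j+1)(2j+1)\,t^{j+1}=\frac{t}{1-t}+\frac{5t^2}{(1-t)^2}+\frac{4t^3}{(1-t)^3},$$
so the three spectra on $(0,1]$ are $t$, $5t$ and $4t$.
\end{example}

\begin{example}\label{ex:irr}
This construction is due to Urbinati \cite{Urbinati}. On the square of an elliptic curve, let $C_1,C_2$ be the two fibres and $C_3$ the diagonal. Let $q:V\to C_1\times C_2$ be the double covering branched along a smooth member of $|2C_1+4C_2|$, and put $A=2q^*(C_1+C_2+C_3)$. Then $K_V\equiv q^*(C_1+2C_2)$. On an abelian surface pseudoeffective classes are nef, so $\tau A-K_V$ is nef and $\tau$ is the larger root of $24\tau^2-24\tau+4$. Thus $\tau=(3+\sqrt3)/6$.

By (\ref{eq:cone}) the jumping numbers of $\fm$ are irrational. Hence there is no Budur system. No other mixed Hodge module in the sense of \cite{SaMHM} can serve as coefficients either, since its spectral numbers are rational.
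\end{example}

\begin{example}\label{ex:serre}
Irrationality is not the only obstruction. Let $V$ be the projectivization of the nonsplit extension of $\cO$ by $\cO$ on an elliptic curve, and $C$ its section with $C^2=0$. Then $-K_V\equiv2C$ is nef and not big. So $\tau=0$, $Z_K=E$, $P_Y$ is nef, and the jumping numbers of $\fm$ are integers. Still there is no Budur system.

Indeed, its Hodge divisor would be numerically the pullback of $P_Y$. Pass to a Kawamata covering of an adapted model, and let $E'$ be a divisor on it with a generically finite map $q:E'\to E$. The restriction to $E'$ of the canonical extension of $\cH$ is the extended smallest Hodge subbundle of a graded piece of the limit mixed Hodge structure \cite[\S5]{FF1}. By \ref{p:M}, the class of $2q^*C$ then contains a closed positive current with zero Lelong numbers. Its direct image on $V$ has no mass on $C$. But the only closed positive current in the class of $C$ is $[C]$ \cite[Example 1.7]{DPS}, a contradiction.
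\end{example}

\begin{remark}
For a Budur system to exist, it is necessary that $P_Y$ be rational and nef on some model, and sufficient that it be rational and numerically semiample. Theorem \ref{th:main} and Lemma \ref{lem:root} give the exact condition: on some adapted model, $P_Y$ is rational and numerically equivalent to a Hodge divisor. We do not give an intrinsic description of the nef classes with this property.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AC} N. A'Campo, {\it La fonction z\^eta d'une monodromie}, Comment. Math. Helv. 50 (1975).

\bibitem{ACADG} M. Alberich-Carrami\~nana, J. \`Alvarez Montaner, F. Dachs-Cadefau, V. Gonz\'alez-Alonso, {\it Poincar\'e series of multiplier ideals in two-dimensional local rings with rational singularities}, arXiv:1412.3607.

\bibitem{AMNB} J. \`Alvarez Montaner, L. N\'u\~nez-Betancourt, {\it Poincar\'e series of multiplier and test ideals}, arXiv:2102.08024.

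\bibitem{Artin} M. Artin, {\it Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES 36 (1969).

\bibitem{BCHM} C. Birkar, P. Cascini, C. Hacon, J. McKernan, {\it Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

\bibitem{BdFFU} S. Boucksom, T. de Fernex, C. Favre, S. Urbinati, {\it Valuation spaces and multiplier ideals on singular varieties}, London Math. Soc. Lecture Note Ser. 417 (2015); arXiv:1307.0227.

\bibitem{Budur} N. Budur, {\it On Hodge spectrum and multiplier ideals}, Math. Ann. 327 (2003).

\bibitem{BS} N. Budur, M. Saito, {\it Multiplier ideals, $V$-filtration, and spectrum}, J. Algebraic Geom. 14 (2005).

\bibitem{dFH} T. de Fernex, C. Hacon, {\it Singularities on normal varieties}, Compos. Math. 145 (2009).

\bibitem{DM} P. Deligne, G. D. Mostow, {\it Monodromy of hypergeometric functions and non-lattice integral monodromy}, Publ. Math. IH\'ES 63 (1986).

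\bibitem{DPS} J.-P. Demailly, T. Peternell, M. Schneider, {\it Compact complex manifolds with numerically effective tangent bundles}, J. Algebraic Geom. 3 (1994).

\bibitem{Dirks} B. Dirks, {\it Multiplier modules, $V$-filtrations and Bernstein--Sato polynomials on singular ambient varieties}, arXiv:2510.25995.

\bibitem{FF1} O. Fujino, T. Fujisawa, {\it Variations of mixed Hodge structure and semipositivity theorems}, Publ. RIMS 50 (2014).

\bibitem{FF2} O. Fujino, T. Fujisawa, {\it On semipositivity theorems}, Math. Res. Lett. 26 (2019); arXiv:1701.02039.

\bibitem{Kleiman} S. Kleiman, {\it The Picard scheme}, in: Fundamental algebraic geometry, Math. Surveys Monogr. 123, Amer. Math. Soc., 2005.

\bibitem{KM} J. Koll\'ar, S. Mori, {\it Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem{KLN} L. Koltai, T. L\'aszl\'o, A. N\'emethi, {\it Multiplier ideals of normal surface singularities}, arXiv:2407.13413.

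\bibitem{Pande} S. Pande, {\it Multiplicities of jumping numbers}, arXiv:2102.07080.

\bibitem{SaMHM} M. Saito, {\it Mixed Hodge modules}, Publ. RIMS 26 (1990).

\bibitem{SaK} M. Saito, {\it On Koll\'ar's conjecture}, Proc. Sympos. Pure Math. 52, Part 2, Amer. Math. Soc., 1991.

\bibitem{Schmid} W. Schmid, {\it Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. 22 (1973).

\bibitem{Urbinati} S. Urbinati, {\it Discrepancies of non-$\Q$-Gorenstein varieties}, Michigan Math. J. 61 (2012).

\end{thebibliography}

\end{document}
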